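\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{examples}[theorem]{Examples}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\T{{\mathbb T}}
\def\Z{{\mathbb Z}}
\def\SS{{\mathbb S}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Finitary codings for algebraic actions]{Finitary codings for algebraic $\Z^d$-actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Algebraic $\Z^d$-actions with completely positive entropy are Bernoulli, by a theorem of Rudolph and Schmidt. We consider the problem of whether they can be coded finitarily from independent data. We prove that Haar measure on a closed shift-invariant subgroup of $(\T^m)^{\Z^d}$ is a finitary factor of an i.i.d.\ field if and only if it has completely positive entropy. The action need not be expansive, and need not have any homoclinic points.
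\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a closed shift-invariant subgroup of $(\T^m)^{\Z^d}$, where $\T=\R/\Z$. Haar measure makes the coordinates on $X$ into a stationary random field. Rudolph and Schmidt \cite{RS} proved that this field is isomorphic to an i.i.d.\ field whenever it has completely positive entropy, extending Katznelson's theorem on ergodic toral automorphisms \cite{Kat}. Their isomorphism comes from Ornstein theory, and is only known to be measurable. A coding is \emph{finitary} if each coordinate of the output can almost surely be determined, to any prescribed accuracy and with no possibility of error, from finitely many coordinates of the input. This is a real restriction: the plus state of the low-temperature Ising model is Bernoulli, but is not a finitary factor of any i.i.d.\ field \cite{BS}.

Hyperbolic toral automorphisms have finitary codings, thanks to Markov partitions and the work of Keane and Smorodinsky \cite{KS}. Lind \cite{L82} asked whether the nonhyperbolic ergodic ones are finitarily Bernoulli. For larger acting groups, explicit codings have been obtained by convolving with homoclinic points which are summable or square-summable \cite{SV,LS,LL,Hay}. But if $X$ is defined by an irreducible polynomial whose zero set in the unit torus has codimension one, then $X$ has no nonzero summable homoclinic points \cite{LSV}. We know of no published finitary coding for such an action.

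Here we settle the problem of finitary coding for all the groups $X$, in every rank $d$: complete positivity of entropy, which is plainly necessary, is also sufficient (Theorem~\ref{main}). Our main concern is with the nonexpansive actions of rank $d\geq2$. The coding which we construct is a factor map, and we do not claim that it is an isomorphism.

In \S\ref{sec:red} we reduce the theorem to the problem of solving a convolution equation modulo $1$ in a finitary way. The equation need not have bounded real solutions, so the right-hand side has to be adjusted by integers. In \S\ref{sec:small} we find adjustments which occupy a box of side $O(k)$, and whose effect outside the box is a large negative power of $k$. Since each site must be able to tell that it lies in only finitely many such boxes, we can only use boxes which are exponentially rare, and errors have to be carried for enormous distances between them. In \S\ref{sec:forward} we use discrepancy theory to show that this costs only a power of the logarithm of the distance. In \S\ref{sec:sparse} we show how the rare boxes absorb the errors, and in \S\ref{sec:solve} we put the pieces together.

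\subsection*{Notation and standing assumptions}
We identify a function $a$ on $\Z^d$ with the series $\sum_t a(t)z^t$, so that juxtaposition means convolution, and write $a^*(t)=a(-t)$. The finitely supported integer-valued functions form the unique factorization domain $R=\Z[z_1^{\pm1},\dots,z_d^{\pm1}]$. For $f\in R$ we set
\[
X_f:=\{x\in\T^{\Z^d}:fx=0\};
\]
its dual group is $R/(f)$, under the pairing $(h,x)\mapsto(hx)(0)$. We write $|t|$ for the maximum norm on $\Z^d$, and $\|a\|_p$ for the $\ell^p$-norm. A summable $a$ defines a function $a(z)$ on the unit torus $\SS^d$, and we set
\[
I(a):=\int_{\SS^d}|a(z)|\,dz,
\]
using normalized Haar measure. We call a nonzero $f\in R$ \emph{admissible} if each irreducible factor $f_0$ of $f$ has Mahler measure $\exp\int\log|f_0(z)|\,dz$ greater than $1$. The letter $C$ denotes constants which may change from line to line, and which depend only on $d$ and on the polynomial under discussion.

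\section{Codings and convolution equations}\label{sec:red}

Let $\omega=(\omega_t)_{t\in\Z^d}$ be i.i.d.\ labels with values in a standard Borel space, and let $\mathcal F_n$ be generated by $\{\omega_t:|t|\leq n\}$. A function $Z$ of $\omega$ is \emph{locally determined} if there are events $E_n\in\mathcal F_n$, whose union has probability one, such that $Z$ agrees almost surely on $E_n$ with an $\mathcal F_n$-measurable variable. If a procedure almost surely stops after inspecting finitely many members of a countable family of locally determined variables, then its output is locally determined. A variable with values in $\R$ or $\T^m$ is \emph{finitary} if, for every $\epsilon>0$, it is almost surely within $\epsilon$ of a locally determined variable.

By a \emph{field} we mean a function on $\Z^d$ which depends measurably and equivariantly on $\omega$. It is locally determined, or finitary, if its value at $0$ is. A measure is a \emph{finitary factor of an i.i.d.\ field} if it is the law of a finitary field.

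\begin{theorem}\label{main}
Suppose that $X$ is a closed shift-invariant subgroup of $(\T^m)^{\Z^d}$. Then Haar measure on $X$ is a finitary factor of an i.i.d.\ field if and only if it has completely positive entropy.
\end{theorem}

We deduce this from the following proposition, whose proof occupies the rest of the paper. For $d=1$, measurable solutions of such equations are the basis of Lind's splitting theorem for skew products \cite{L77}.

\begin{prop}\label{solver}
Suppose that $f\in R$ is admissible. Then there exists $g\in R$, coprime to $f$, with the following property. For every finitary $\T$-valued field $r$ there is, after we adjoin further independent i.i.d.\ labels, a finitary $\T$-valued field $y$ such that $fy=gr$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{main}]
Factors of i.i.d.\ fields have completely positive entropy. For the converse, we first consider $X=X_f$ with $f$ admissible. Let $U$ be i.i.d.\ and uniform on $\T$. Convolution by $f$ is a surjective endomorphism of $\T^{\Z^d}$, so $r:=fU$ is also i.i.d.\ and uniform. Proposition~\ref{solver} gives a solution of $fy=gr$ which is a finitary function of $r$ and independent labels $\xi$. Then
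\[
x:=gU-y
\]
is a finitary function of $(U,\xi)$, and $fx=0$. If we replace $U$ by $U+x'$ for a fixed $x'\in X_f$, then the law of $(U,\xi)$ and the value of $(r,\xi)$ are unchanged. So $x+gx'$ has the same law as $x$. Multiplication by $g$ is injective on $R/(f)$, and hence $gX_f=X_f$. Thus the law of $x$ is Haar measure.

In general, the dual of $X$ is a finitely generated $R$-module $M$. By \cite[Theorems~4.2 and~6.5]{LSW}, $X$ has completely positive entropy if and only if every prime associated to $M$ is either $0$ or generated by an admissible irreducible element. Primary decomposition embeds $M$ in a finite direct sum of finitely generated modules $M_i$, each with a single associated prime $\mathfrak p_i$. Each $M_i$ embeds in its localization, which is finitely generated over $R_{\mathfrak p_i}$. This ring is a field if $\mathfrak p_i=0$, and a discrete valuation ring if $\mathfrak p_i=(f_i)$, so the localization is a finite direct sum of cyclic modules. Clearing denominators now embeds $M$ in a finite direct sum of modules $R$ and $R/(f_i^n)$. Dually, $X$ is the image of a finite product of groups $\T^{\Z^d}$ and $X_{f_i^n}$ under an equivariant continuous homomorphism. This homomorphism is convolution by a matrix over $R$, and it preserves Haar measure, so the result follows.
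\end{proof}

We will need to lift $\T$-valued fields to $\R$.

\begin{lemma}\label{lift}
Suppose that $r$ is a finitary $\T$-valued field and $(\epsilon_k)_{k>k_0}$ is a summable positive sequence. Then there are locally determined real fields $r_k$ such that $|r_{k_0}|\leq1$, $|r_k|\leq\epsilon_k$ for $k>k_0$, and $\tilde r:=\sum_{k\geq k_0}r_k$ is congruent to $r$ modulo $1$.
\end{lemma}

\begin{proof}
Choose locally determined fields $r'_k$ within $\frac12\min_{k_0<j\leq k+1}\epsilon_j$ of $r$. Take for $r_{k_0}$ and $r_k$ the lifts to $[-\frac12,\frac12)$ of $r'_{k_0}$ and $r'_k-r'_{k-1}$.
\end{proof}

In particular, we can divide a finitary $\T$-valued field by a nonzero integer $c$, by reducing $\tilde r/c$ modulo $1$.

\begin{examples}
(a) Suppose that there is a summable real $b$ such that $g:=fb$ belongs to $R$ and is coprime to $f$. Then we can take $y=b\tilde r$ in Proposition~\ref{solver}. This applies to the harmonic model, where $f=4-z_1-z_1^{-1}-z_2-z_2^{-1}$ \cite{SV}.

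(b) The admissible polynomial $f=3-z_1-z_1^{-1}-z_2-z_2^{-1}$ vanishes on a curve in $\SS^2$, and there is no such $b$ \cite{LSV}. Our construction is designed for examples like this one.
\end{examples}

\begin{lemma}\label{reduce}
It suffices to prove Proposition~\textnormal{\ref{solver}} for admissible nonunits $F$ which are primitive and squarefree, and satisfy $(F^*)=(F)$.
\end{lemma}

\begin{proof}
Write $f=cf_1$ with $c\in\Z$ and $f_1$ primitive. If $f_1$ is a unit, we take $g=1$ and divide by $c$. Otherwise, let $F$ be the product of the distinct irreducible factors of $f_1f_1^*$, and suppose that $g$ works for $F$. Since we can divide $r$ by the content of $g$, we may assume that $g$ is primitive, and then $g$ is coprime to $f$. Choose $n$ such that $f_1$ divides $F^n$. Applying the proposition $n$ times gives a finitary $y'$ with $F^ny'=g^nr$. Any finitary $y$ with $cy=(F^n/f_1)y'$ then satisfies $fy=g^nr$.
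\end{proof}

From now on we fix such an $F$. After a change of basis in $\Z^d$, the first coordinate is injective on $\supp F$. We write $t=(t_1,t')$ and $z=(z_1,z')$, and think of $t_1$ as time. After multiplying by a monomial we have
\begin{equation}\label{roots}
F(z_1,z')=c_F\prod_{i=1}^D\big(z_1-\alpha_i(z')\big),
\end{equation}
where $D\geq1$, $c_F$ is a nonzero integer, and $F(0,z')$ is a nonzero multiple of a monomial. Each irreducible factor of $F$ can be normalized in the same way, and has positive degree in $z_1$.

\section{Integer polynomials which are small modulo $F$}\label{sec:small}

We obtain our integer adjustments from the congruence $F(z^p)\equiv F(z)^p\pmod p$, as in Dobrowolski's work on Lehmer's problem \cite{Dob}. We write $F':=\partial F/\partial z_1$ and $K:=(d+3)(2d+2)+2$.

\begin{prop}\label{packets}
There are a real Laurent polynomial $u$ with $\|u\|_1\leq\frac14$ and an integer $C_0$ such that $\gamma:=F'u^K$ and $Q_k:=(1-u)^k$ have the following properties.
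\begin{itemize}
\item[(a)] For $k\geq0$ we have $\gamma Q_k=P_k+Fq_k$, where $P_k\in R$, $q_k$ is real, and both are supported in $B_k:=\{t:|t|\leq C_0(k+1)\}$.
\item[(b)] The polynomial $g:=P_0$ is coprime to $F$.
\item[(c)] On $\SS^d$ we have $|Q_k|\leq1$, and $|u^KQ_k|\leq(K/k)^K$ for $k\geq1$.
\end{itemize}
\end{prop}

The proof needs a lemma, which is the only place where we use the admissibility of $F$.

\begin{lemma}\label{coprime}
The polynomial $F'$ is coprime to $F$, and so is $F(z^p)$ for all sufficiently large primes $p$.
\end{lemma}

\begin{proof}
The first assertion holds because $F$ is squarefree and its factors have positive degree in $z_1$. For the second, let $f_0$ be an irreducible factor, normalized as in \eqref{roots} with leading coefficient $c$. We claim that there is a torsion point $\zeta\in\SS^{d-1}$ such that $f_0(\cdot,\zeta)$ has a root $\alpha$ which is not a root of unity.

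Suppose not. By continuity, the roots of $f_0(\cdot,z')$ have modulus $1$ for every $z'\in\SS^{d-1}$, so Jensen's formula shows that $f_0$ has Mahler measure $|c|$. On the other hand, the coefficients of $f_0(\cdot,\zeta)/c$ are algebraic integers for every torsion point $\zeta$. Fourier inversion over the points of order dividing $N$, for a large prime $N$, shows that $N^{d-1}f_0/c\in R$. Since $f_0$ is primitive, we get $|c|=1$, which contradicts admissibility.

If $f_0$ divides $F(z^p)$, then $F(\alpha^p,\zeta^p)=0$. The points $\zeta^p$ lie in a finite set, and the numbers $\alpha^p$ are distinct because $\alpha\neq0$. So this happens for only finitely many $p$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{packets}]
Fix a prime $p\geq2\|F\|_1$ as in Lemma~\ref{coprime}, and set
\[
\eta:=p^{-1}F(z^p),\qquad h:=\eta-p^{-1}F^p,\qquad u:=\eta\eta^*.
\]
Then $\|u\|_1\leq\frac14$, and $h$ belongs to $R$ and is coprime to $F$. Since $(F^*)=(F)$, the polynomial $h^*$ is also coprime to $F$, and $u\equiv hh^*$ modulo $F$ in the ring of real Laurent polynomials. So (a) and (b) hold with
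\[
P_k:=F'(hh^*)^K(1-hh^*)^k;
\]
the bound on $\supp q_k$ holds because Newton polytopes add under multiplication. Part (c) follows from $0\leq u(z)\leq\frac14$ and $\sup_{s\geq0}s^Ke^{-ks}\leq(K/k)^K$.
\end{proof}

\section{Moving errors forward}\label{sec:forward}

We next show that, modulo $F$, a point mass can be moved a distance $\ell$ into the future. The $\ell^1$-norms of the kernels involved may be powers of $\ell$, but the norms $I(\cdot)$ are much smaller.

\begin{prop}\label{forward}
For every integer $\ell\geq10$ there are real summable functions $b$ and $\kappa$ such that $1=Fb+\kappa$ and
\begin{itemize}
\item[(a)] $\kappa(t)=0$ unless $t_1\geq\ell$;
\item[(b)] $I(F'b)\leq C\log\ell$ and $I(\kappa)\leq C\ell^{-1}\log\ell$;
\item[(c)] for every $N$ there exists $C_N$, independent of $\ell$, such that
\[
|b(t)|+|\kappa(t)|\leq C_N\ell^De^{-|t_1|/2\ell}\big(1+|t'|/\ell^D\big)^{-N}.
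\]
\end{itemize}
\end{prop}

\begin{proof}
Let $A(\zeta):=\ell^{-1}\sum_{n=\ell}^{2\ell-1}\zeta^n$. For $|\zeta|\leq1+6/\ell$ we have
\begin{equation}\label{Abounds}
|A(\zeta)|\leq C\min\big(1,(\ell|1-\zeta|)^{-1}\big),\qquad |1-A(\zeta)|\leq C\ell|1-\zeta|.
\end{equation}
Fix $z'_0\in\SS^{d-1}$, and choose $\varrho\in[1-3/\ell,1-2/\ell]$ at distance at least $1/(3D\ell)$ from every $|\alpha_i(z'_0)|$. Then $|F(z_1,z_0')|\geq(3D\ell)^{-D}$ for $|z_1|=\varrho$. So there is a complex polydisc about $z'_0$, of radius $C^{-1}\ell^{-D}$, on which no root has modulus $\varrho$. For $z'$ in this polydisc we define
\[
\Theta(z_1,z'):=\prod_{|\alpha_i(z')|>\varrho}\big(1-A(z_1/\alpha_i(z'))\big).
\]
This is holomorphic in $z'$, because it is symmetric in the roots outside the circle. As a polynomial in $z_1$ it vanishes at those roots, with multiplicity, and $1-\Theta$ is divisible by $z_1^\ell$.

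Suppose that $\big||z_1|-1\big|\leq1/\ell$. If $|\alpha_i|<\varrho$, then $|z_1-\alpha_i|\geq1/\ell$, and if $|\alpha_i|>\varrho$, then \eqref{Abounds} applies to $\zeta=z_1/\alpha_i$. So $\Theta/F$ is holomorphic there, $|\Theta|\leq C$, and $|\Theta/F|\leq C\ell^D$. Since $F'/F=\sum_i(z_1-\alpha_i)^{-1}$, we also have
\[
\Big|\frac{F'\Theta}{F}\Big|\leq C\sum_i\min\big(\ell,|z_1-\alpha_i|^{-1}\big),\qquad
|1-\Theta|\leq C\sum_{|\alpha_i|>\varrho}|A(z_1/\alpha_i)|.
\]
The integrals of the right-hand sides over $|z_1|=1$ are at most $C\log\ell$ and $C\ell^{-1}\log\ell$.

Now choose a smooth partition of unity $\{\chi_j\}$ on $\SS^{d-1}$, with bounded overlap and with $n$th derivatives $O(\ell^{Dn})$, such that each $\chi_j$ is supported in the middle half of one of the polydiscs. Let $\Theta_j$ be the corresponding function, and set
\[
b:=\sum_j\chi_j\Theta_j/F,\qquad\kappa:=\sum_j\chi_j(1-\Theta_j).
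\]
Then $1=Fb+\kappa$, and (a) and (b) hold. To get (c), we compute the coefficients on the circles $|z_1|=1\pm1/\ell$, integrate by parts in $z'$, and use Cauchy's estimates. Finally, since $F$ is real, we can replace the coefficients of $b$ and $\kappa$ by their real parts.
\end{proof}

The norms $I(\cdot)$ are useful because they control the effect of a well-chosen rounding. The next lemma is an instance of the known bound for discrepancy in terms of factorization through Hilbert space (see \cite{MNT}). It rests on a theorem of Banaszczyk \cite{Ban}: if a convex body $G$ in a Euclidean space has standard Gaussian measure at least $\frac12$, then every finite family of vectors of norm at most $1$ has a signed sum in $5G$.

\begin{lemma}\label{round}
Suppose that $\beta_1,\beta_2$ are real and summable, $a$ is real and finitely supported, and $T\subset\Z^d$ is finite and nonempty. Then there exists $e:\Z^d\to[-1,1]$ such that $\supp e\subset\supp a$, $a-e$ is integer-valued, and
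\[
|(\beta_ie)(t)|\leq C\,I(\beta_i)\sqrt{\log(2|T|)}\quad\text{for $t\in T$ and $i=1,2$.}
\]
\end{lemma}

\begin{proof}
We may assume that $I(\beta_1)=I(\beta_2)=1$. For $s\in\supp a$, consider the vector $(z^s|\beta_i(z)|^{1/2})_{i=1,2}$ of norm $\sqrt2$ in $L^2(\SS^d)\oplus L^2(\SS^d)$, viewed as a real Hilbert space. Since $(\beta_ie)(t)=\int\beta_i(z)e(z)z^{-t}\,dz$, each of the $2|T|$ numbers which we have to bound is the value of a functional of norm at most $1$ on the linear combination of these vectors with coefficients $e(s)$. In the span of the vectors, the set where all these functionals have modulus at most $C\sqrt{\log(2|T|)}$ has Gaussian measure greater than $\frac12$. So Banaszczyk's theorem shows that every subset of $\supp a$ carries a $\pm1$-valued function which satisfies the required inequalities.

We now round one binary digit at a time, as in \cite{LSVe}. If the fractional parts of $a$ are multiples of $2^{-j}$, we use such signs to add $\pm2^{-j}$ to those which are odd multiples. The results are multiples of $2^{1-j}$ in $[0,1]$. After $j$ steps they belong to $\{0,1\}$, and the errors have been weighted by a geometric series. The general case follows by approximation, because there are only finitely many possible outcomes.
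\end{proof}

\section{Sources on sparse random sets}\label{sec:sparse}

Suppose that each site is \emph{$k$-marked} with probability $2^{-k}$, independently for different sites and different $k$. We set
\[
S_k:=\{s:\text{every site of $s+B_k$ is $k$-marked}\},\qquad J_k:=2^{k^{d+2}}.
\]
We show that, modulo $F$, a point mass is very nearly a real combination of the translates of $Q_k$ by elements of $S_k$. The proof uses random sampling of a sum of rank-one operators, in the manner of Rudelson \cite{Rud}.

\begin{prop}\label{absorb}
Suppose that $k$ is sufficiently large, and write $J=J_k$. Then there is a translation-equivariant rule, depending only on the $k$-marks within distance $J^3$ of $t$, which declares $t$ to be \emph{$k$-good} or \emph{$k$-bad}, and which for $k$-good $t$ provides real functions $a_{k,t}$, $v_{k,t}$, $w_{k,t}$, supported within distance $J^3$ of $t$, such that
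\begin{itemize}
\item[(a)] $z^t=Q_ka_{k,t}+Fv_{k,t}+w_{k,t}$;
\item[(b)] $\supp a_{k,t}\subset S_k$, $\|v_{k,t}\|_\infty\leq J^2$ and $\|w_{k,t}\|_\infty\leq2^{-J/2}$;
\item[(c)] $t$ is $k$-bad with probability at most $\exp(-J^{1/4D})$.
\end{itemize}
\end{prop}

\begin{proof}
We may take $t=0$. The density $\rho:=2^{-k|B_k|}$ of $S_k$ is $J^{-o(1)}$, and $2^k$ and $|B_k|$ are $J^{o(1)}$. Define
\[
\phi:=\big(1-FF^*/\|F\|_1^2\big)^J=1-F\psi.
\]
The real polynomials $\phi=\phi^*$ and $\psi$ are supported in $\{|s|\leq CJ\}$, and on $\SS^d$ they satisfy $0\leq\phi\leq1$ and $|\psi|\leq J$. By \eqref{roots}, the set where $|F(z)|\leq\epsilon$ has measure at most $C\epsilon^{1/D}$, and hence $\|\phi\|_2^2\leq CJ^{-1/2D}$.

Let $\phi_s:=z^s\phi$ and $\theta:=1-\rho^{-1}1_{S_k}$, and consider the self-adjoint operator
\[
H:=\sum_{|s|\leq J^3/2}\theta(s)\,\phi_s\otimes\phi_s
\]
on $\ell^2(\{|s|\leq J^3\})$. We say that $0$ is $k$-good if $\|H\|\leq\frac12$.

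To prove (c), we split the sum into $|B_k|$ parts according to the residue of $s$ modulo the side length of $B_k$. In each part the summands are independent and have mean zero. Each summand has norm at most $\sigma:=\|\phi\|_2^2/\rho$. The sum of their expected squares also has norm at most $\sigma$, because $\sum_s\phi_s\otimes\phi_s\leq1$. The matrix Bernstein inequality \cite[Theorem~1.4]{Tro} says that such a sum of $n\times n$ matrices has norm at least $\tau$ with probability at most $2n\exp(-\tau^2/(2\sigma+2\sigma\tau/3))$. We have $n\leq(3J^3)^d$ and $\sigma\leq J^{-1/2D+o(1)}$, so taking $\tau=1/(2|B_k|)$ gives (c).

Now suppose that $0$ is $k$-good. We start with $x_0:=(1+u+\dots+u^{J-1})^k$, which satisfies $\|x_0\|_1\leq2^k$ and
\[
\|1-Q_kx_0\|_1=\|1-(1-u^J)^k\|_1\leq2k4^{-J}.
\]
For $i\leq J$, the function $x_i:=H^ix_0$ is supported in $\{|s|\leq CJ^2\}$, and $\|x_i\|_2\leq2^{k-i}$. Let $x'_i$ and $x''_i$ be the pointwise products of $\phi x_i$ with $\rho^{-1}1_{S_k}$ and with $\theta$. Then $\phi x_i=x'_i+x''_i$ and $x_{i+1}=\phi x''_i$, so
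\[
x_i=x'_i+F\psi(x_i+x''_i)+x_{i+1}.
\]
Summing over $i<J$ and multiplying by $Q_k$ gives (a), with
\[
a_{k,0}:=\sum_{i<J}x'_i,\quad v_{k,0}:=Q_k\psi\sum_{i<J}(x_i+x''_i),\quad w_{k,0}:=1-Q_kx_0+Q_kx_J.
\]
We have $\|v_{k,0}\|_2\leq J(1+\rho^{-1})2^{k+1}$ and $\|w_{k,0}\|_2\leq2k4^{-J}+2^{k-J}$, and (b) follows.
\end{proof}

\section{Solving the equation}\label{sec:solve}

Our solution is a multiscale version of error diffusion \cite{FS}. At each level $k$ a real \emph{load} $\lambda_k$ is transferred to $S_k$ and rounded, and the rounding error is sent forward in time to higher levels. A load which arrives at a bad site drops to a lower level.

We take
\[
\ell_k:=2^{k^{d+3}},\qquad L_k:=\ell_k^{3D},\qquad\Lambda_k:=(\log\ell_k)^2,
\]
and let $b_k,\kappa_k$ be the kernels of Proposition~\ref{forward} for $\ell=\ell_k$. Notice that $J_{k+1}=\ell_k^{o(1)}$, while $\exp(J_k^{1/4D})$ grows faster than every power of $\ell_k$. We use only the levels $k\geq k_0$, where $k_0$ is large enough for the estimates below. At the bottom level we make different conventions: every site is $k_0$-marked and $k_0$-good, $a_{k_0,t}=z^t$, $v_{k_0,t}=w_{k_0,t}=0$, and we use $Q_0=1$, $P_0$, $q_0$ in place of $Q_{k_0}$, $P_{k_0}$, $q_{k_0}$.

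\subsection{A single level}
Let $W_k:=\{t\in\R^d:|t_1|\leq\ell_k/10,\ |t'|\leq\ell_k^{2D}\}$. We give the sites new independent labels which are uniform in $[0,1]$, and call $t$ a \emph{centre} if no site in $t+W_k$ with a smaller label is a centre. A given sequence of $n$ distinct sites has decreasing labels with probability $1/n!$, so this recursion almost surely terminates and is locally determined. We assign each site $t$ to the lexicographically first centre in $t+W_k$. This partitions $\Z^d$ into \emph{cells} $\Delta\subset t_\Delta+W_k$, where $t_\Delta$ is the centre. For $\Lambda\geq1$, every translate of $\Lambda W_k$ contains at most $C\Lambda^d$ centres.

Suppose that $\lambda_k$ is any real function supported on the $k$-good sites. For each cell $\Delta$, the function
\[
a_\Delta:=\sum_{t\in\Delta}\lambda_k(t)a_{k,t}
\]
is supported in $S_k\cap(t_\Delta+2W_k)$. We apply Lemma~\ref{round} to $a_\Delta$ with
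\[
\beta_1=\gamma Q_kb_k,\qquad\beta_2=Q_k\kappa_k,\qquad T=\Z^d\cap(t_\Delta+\Lambda_kW_k),
\]
and let $e_\Delta$ be the lexicographically first of the finitely many functions which satisfy its conclusion. We then set
\begin{gather*}
e_k:=\sum_\Delta e_\Delta,\qquad n_k:=\sum_\Delta(a_\Delta-e_\Delta),\\
v_k:=\sum_t\lambda_k(t)v_{k,t},\qquad w_k:=\sum_t\lambda_k(t)w_{k,t},\qquad o_k:=Q_ke_k+w_k.
\end{gather*}
The function $n_k$ is integer-valued and supported on $S_k$, and Proposition~\ref{absorb}(a) gives
\begin{equation}\label{onelevel}
\lambda_k=Q_kn_k+Fv_k+o_k.
\end{equation}
Given the marks and the cells, the values of all these functions at $s$ depend only on the restriction of $\lambda_k$ to $s+3W_k$.

\begin{lemma}\label{errors}
For every choice of $\lambda_k$ we have $\|e_k\|_\infty\leq C$ and $\|Q_k\kappa_ke_k\|_\infty\leq\ell_k^{-3/4}$. If $k>k_0$, then also $\|\gamma Q_kb_ke_k\|_\infty\leq k^{-2}$.
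\end{lemma}

\begin{proof}
The sets $t_\Delta+2W_k$ have bounded overlap, so $\sum_\Delta|e_\Delta|\leq C$. Fix $t$. There are at most $C\Lambda_k^d$ cells with $t\in t_\Delta+\Lambda_kW_k$, and each contributes at most $CI(\beta_i)(\log\ell_k)^{1/2}$ to $(\beta_ie_k)(t)$. The other cells together contribute at most
\[
C\sum_{s\notin(\Lambda_k-2)W_k}|\beta_i(s)|.
\]
Since $Q_k$ and $\gamma Q_k$ have $\ell^1$-norm at most $C2^k$ and are supported in $\{|s|\leq Ck\}$, Proposition~\ref{forward}(c) shows that this is smaller than every negative power of $\ell_k$ for large $k$. Propositions~\ref{packets}(c) and~\ref{forward}(b) give $I(\beta_2)\leq C\ell_k^{-1}\log\ell_k$, and $I(\beta_1)\leq Ck^{-K}\log\ell_k$ when $k>k_0$. The result follows because
\[
\Lambda_k^d(\log\ell_k)^{3/2}\leq k^{(d+3)(2d+3/2)}=o(k^{K-2}).\qedhere
\]
\end{proof}

\subsection{Linking the levels}
We write $\kappa_k=\sum_{j>k}\kappa_{kj}$, where $\kappa_{k,k+1}$ is the restriction of $\kappa_k$ to $\{|t|\leq L_{k+1}\}$, and $\kappa_{kj}$ is its restriction to $\{L_{j-1}<|t|\leq L_j\}$ for $j>k+1$. Proposition~\ref{forward}(c) implies that
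\begin{equation}\label{tails}
\|b_k\|_1+\|\kappa_k\|_1\leq\ell_k^C\quad\text{and}\quad\sum_{|t|>L_j}|\kappa_k(t)|\leq\ell_j^{-2}\ \text{ for $j\geq k$.}
\end{equation}

Let $r$ be a finitary $\T$-valued field, and write $\tilde r=\sum_{j\geq k_0}r_j$ as in Lemma~\ref{lift} with $\epsilon_j=\ell_j^{-1}$. For a $k$-good site $t$, let $j(k,t)$ be the largest $j\geq k$ such that $t$ is bad at all the levels $k+1,\dots,j$. This is almost surely finite, and is locally determined. We want the loads to satisfy
\begin{equation}\label{system}
c_j=r_j+\sum_{k_0\leq k<j}\kappa_{kj}o_k,\qquad\lambda_k(t)=\sum_{j=k}^{j(k,t)}c_j(t)\ \text{ for $k$-good $t$.}
\end{equation}
Thus $c_j(t)$ is the amount which arrives at level $j$, and it is handled by the highest level $k\leq j$ at which $t$ is good.

\begin{prop}\label{loads}
The equations \eqref{system} have a solution in which every $\lambda_k$ is a locally determined field. It satisfies $|\lambda_{k_0}|\leq2$, and
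\begin{equation}\label{loadbounds}
|r_j|+\sum_{k<j}|\kappa_{kj}o_k|\leq\ell_{j-1}^{-1/2},\qquad|\lambda_j|\leq2\ell_{j-1}^{-1/2}\quad\text{for $j>k_0$.}
\end{equation}
\end{prop}

To prove this, we need to know that the recursion in \eqref{system} is well founded. Consider the pairs $(k,t)$ in which $t$ is $k$-good. We call $(k^\circ,t^\circ)$ a \emph{parent} of $(k,t)$ if
\[
k^\circ<j(k,t),\qquad|t^\circ-t|\leq2L_{j(k,t)},\qquad t^\circ_1<t_1.
\]
Each pair has finitely many parents. The value $o_{k^\circ}(s)$ enters the formula for $\lambda_k(t)$ only if $k^\circ<j(k,t)$, $|s-t|\leq L_{j(k,t)}$ and $s_1\leq t_1-\ell_{k^\circ}$, and it depends only on the loads in $s+3W_{k^\circ}$. So \eqref{system} expresses the load at each pair in terms of the loads at its parents.

\begin{lemma}\label{finite}
Almost surely there is no infinite sequence of pairs in which each term is followed by one of its parents.
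\end{lemma}

\begin{proof}
The sites in such a sequence are distinct, because their first coordinates decrease. If a term $(k,t)$ has $j(k,t)=k$, then the next term has a lower level. So infinitely many terms have $j(k,t)>k$, and for these $t$ is $j(k,t)$-bad. From one of these terms until just before the next, the values of $j(\cdot,\cdot)$ strictly decrease. Since $\sum_{i\leq j}2L_i\leq4L_j$, we obtain distinct sites $s_0,s_1,\dots$ and levels $j_0,j_1,\dots$ such that $s_i$ is $j_i$-bad and $|s_{i+1}-s_i|\leq4L_{j_i}$.

We now select a subsequence, starting with $(s_0,j_0)$. Having selected $(s,j)$, we find the last term which has level $j$ and lies within distance $2L_j$ of $s$, and select its successor. In the subsequence, the step from a term of level $j$ has length at most $6L_j$, and any two terms of the same level $j$ are more than $2L_j\geq2J_j^3$ apart. For a fixed sequence with the latter property, the events that its terms are bad are independent. So the probability that there is such a sequence of $n$ bad terms, starting at a given site, is at most
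\[
\Big(\sum_{j>k_0}(13L_j)^d\exp\big(-J_j^{1/4D}\big)\Big)^n.
\]
For large $k_0$ the sum is less than $1$, and the result follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{loads}]
By Lemma~\ref{finite} and K\"onig's lemma, almost surely every pair has finitely many ancestors and is not its own ancestor. So \eqref{system} determines the loads recursively and equivariantly. Listing the ancestors of $(k,t)$ and computing $\lambda_k(t)$ involves only finitely many locally determined variables, so $\lambda_k$ is locally determined.

We prove the bounds by induction along the same recursion. Suppose that the loads at the parents of a pair with site $t$ have modulus at most $2$, and consider a term $c_j(t)$ which occurs in its load. If $j=k_0$, then $|c_j(t)|=|r_{k_0}(t)|\leq1$. Otherwise, Proposition~\ref{absorb}(b) and Lemma~\ref{errors} show that the values $w_k(s)$ and $o_k(s)$ which enter $c_j(t)$ satisfy
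\begin{equation}\label{wbound}
|w_k(s)|\leq2^{-J_k/4},\qquad|o_k(s)|\leq C2^k\leq\ell_k.
\end{equation}
For $k<j-1$, \eqref{tails} gives $|(\kappa_{kj}o_k)(t)|\leq\ell_{j-1}^{-1}$. For $k=j-1$ we write
\[
\kappa_{kj}o_k=\kappa_kQ_ke_k-(\kappa_k-\kappa_{kj})Q_ke_k+\kappa_{kj}w_k,
\]
and deduce from Lemma~\ref{errors}, \eqref{tails} and \eqref{wbound} that $|(\kappa_{kj}o_k)(t)|\leq\ell_k^{-3/4}+2\ell_k^{-1}$. Adding these estimates gives the first inequality in \eqref{loadbounds} at $t$. Summing over $j$ gives the required bound for the load, which in particular has modulus at most $2$. Every $c_j(t)$ occurs in some load, so this completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{solver}]
By Lemma~\ref{reduce} we may take $f=F$. We use the polynomial $g$ of Proposition~\ref{packets}(b) and the loads of Proposition~\ref{loads}. We multiply \eqref{onelevel} by $\gamma$, and substitute $\gamma Q_k=P_k+Fq_k$ and $o_k=Fb_ko_k+\kappa_ko_k$, to get
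\begin{equation}\label{balance}
\gamma\lambda_k=P_kn_k+F(q_kn_k+y_k)+\gamma\kappa_ko_k,\quad\text{where }y_k:=\gamma v_k+\gamma b_ko_k.
\end{equation}
We want to sum this over $k$.

The fields $n_k$, $v_k$ and $o_k$ are locally determined, $o_k$ is bounded by \eqref{wbound}, and $b_k$ is summable. So each $y_k$ is finitary. For $k>k_0$, Proposition~\ref{absorb}(b), Lemma~\ref{errors}, \eqref{tails}, \eqref{loadbounds} and \eqref{wbound} give
\[
\|y_k\|_\infty\leq CJ_k^{3d+2}\ell_{k-1}^{-1/2}+k^{-2}+C\ell_k^C2^{-J_k/4}\leq2k^{-2}.
\]
This bound is deterministic, so $\sum_ky_k$ converges uniformly and is finitary.

Since $n_k$ is supported on $S_k$, the fields $P_kn_k$ and $q_kn_k$ vanish at every site which is not $k$-marked. Almost surely each site is marked at only finitely many levels, and these levels can be read from its own label. So $\sum_kP_kn_k$ is a well-defined integer-valued field, and $\sum_kq_kn_k$ is locally determined.

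Finally, each $c_j(t)$ occurs in exactly one load. Thus \eqref{system} gives
\[
\sum_k\lambda_k=\sum_jc_j=\tilde r+\sum_k\kappa_ko_k,
\]
and the sums converge absolutely by \eqref{loadbounds}. When we add the equations \eqref{balance}, the terms $\gamma\kappa_ko_k$ therefore cancel. Since $\gamma=g+Fq_0$, we are left with
\[
g\tilde r=\sum_kP_kn_k+F\Big(\sum_kq_kn_k+\sum_ky_k-q_0\tilde r\Big).
\]
The field in brackets is finitary, and its reduction $y$ modulo $1$ satisfies $fy=gr$.
\end{proof}

\section*{Conclusions}

For closed shift-invariant subgroups of $(\T^m)^{\Z^d}$, the existence of a finitary coding from an i.i.d.\ field is equivalent to complete positivity of entropy, and hence to the Bernoulli property. The distinction which appears in the Ising model therefore does not arise for these fields, even in the absence of homoclinic points. Our argument does not use the theorem of Rudolph and Schmidt,  and its only arithmetic input is Lemma~\ref{coprime} together with a congruence modulo $p$. It does use a source of infinite entropy, and it does not decide whether all these actions are finitarily isomorphic to Bernoulli shifts. Nor does it cover dual modules which are not finitely generated.

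\end{document}
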